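\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\L{\mathscr L}\def\PP{\mathscr P}\def\C{\mathscr C}\def\M{\mathscr M}
\def\d{\mathrm d}\def\e{\mathrm e}\def\id{\mathrm{id}}
\def\<{\langle}\def\>{\rangle}
\def\si{\sigma}\def\kk{\kappa}\def\vv{\varepsilon}\def\LL{\Lambda}
\allowdisplaybreaks

\title{\bf The Optimal Monotonicity Constant for Distribution Dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider distribution dependent SDEs on $\R^d$ whose coefficients are Lipschitz in the distribution for the Wasserstein distance $\W_\theta$, $\theta\ge1$, and are monotone in space, the noise entering the monotonicity condition with a weight $\kk>0$. We prove that all such equations are well posed if and only if $\kk\ge1\vee(\theta-1)$ and, when $d\ge2$, also $\kk\ne1$. No growth or coercivity condition is needed. In particular, classical monotonicity and Lipschitz dependence on the distribution do not imply uniqueness, except when $d=1$ and $\theta\le2$. At the critical weight $\kk=1$ with $\theta\le 2$, uniqueness holds in every dimension for log-Lipschitz noise, and may fail for any higher power of the logarithm. The counterexamples are time-homogeneous and have linear growth.
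\end{abstract}

\section{Introduction}

An It\^o SDE can be well posed with a noise coefficient that is far from Lipschitz, provided the drift is dissipative enough. This is the content of the monotonicity condition of Krylov and Rozovskii, see \cite[Chapter 3]{PR}. We ask how much dissipation is needed for the distribution dependent SDE (DDSDE)
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\,\d t+\si_t(X_t,\L_{X_t})\,\d W_t .
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions, and $\L_\xi$ is the law of $\xi$. The coefficients are Borel maps from $[0,\infty)\times\R^d\times\PP_\theta$ to $\R^d$ and $\R^d\otimes\R^m$, where $\theta\in[1,\infty)$ and $\PP_\theta$ is the set of probability measures with $\|\mu\|_\theta:=\mu(|\cdot|^\theta)^{1/\theta}<\infty$, equipped with the $L^\theta$-Wasserstein distance $\W_\theta$. We write $\|\xi\|_\theta=\|\L_\xi\|_\theta$, and use the Hilbert--Schmidt norm for matrices.

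\begin{defn}
A solution of \eqref{E} on $[s,T]$ is a continuous adapted process with $\sup_{t\in[s,T]}\|X_t\|_\theta<\infty$ for which the integrals in \eqref{E} exist almost surely and the equation holds. We call \eqref{E} \emph{well posed in $\PP_\theta$} if, for all $0\le s<T$, there is exactly one solution for each $\F_s$-measurable $X_s\in L^\theta$, and any two solutions with the same initial law, possibly on different probability spaces, have the same law.
\end{defn}

Let $\kk>0$ and $0\le K\in L^1_{loc}([0,\infty))$. The natural hypotheses are monotonicity for each fixed distribution,
\begin{equation}\tag{M$_\kk$}\label{M}
2\<b_t(x,\mu)-b_t(y,\mu),x-y\>+\kk\|\si_t(x,\mu)-\si_t(y,\mu)\|^2\le K_t|x-y|^2,
\end{equation}
and Lipschitz dependence on the distribution,
\begin{equation}\tag{L$_\theta$}\label{L}
\begin{split}
|b_t(x,\mu)-b_t(x,\nu)|&\le K_t\W_\theta(\mu,\nu),\\
\|\si_t(x,\mu)-\si_t(x,\nu)\|^2&\le K_t\W_\theta(\mu,\nu)^2 .
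\end{split}
\end{equation}
The classical weight is $\kk=1$. It is also common to impose a single joint condition,
\begin{equation}\tag{J$_{\kk,\theta}$}\label{J}
\begin{split}
&2\<b_t(x,\mu)-b_t(y,\nu),x-y\>+\kk\|\si_t(x,\mu)-\si_t(y,\nu)\|^2\\
&\qquad\le K_t\big\{|x-y|^2+\W_\theta(\mu,\nu)^2\big\}.
\end{split}
\end{equation}
Conditions \eqref{M} and \eqref{L} give the joint condition with any strictly smaller weight, after enlarging $K$.

Wang \cite[Theorem 2.1]{W} proved well-posedness for a one-sided Lipschitz drift and a Lipschitz noise coefficient, the latter being distribution free when $\theta<2$; see also \cite[Theorem 3.3]{HRW}. In that setting \eqref{J} holds for every $\kk$. Kumar, Neelima, Reisinger and Stockinger \cite{KNRS} treated the joint condition with $\kk=1$ and $\theta=2$, assuming coercivity and an initial moment of some order larger than $2$. For equations driven by jump noise, Bao, Liu and Wang \cite{BLW} treated $\kk=1$ and $\theta\in[1,2]$, again under the joint condition and coercivity. Thus distribution dependent noise with $\theta<2$ is not in itself new. Lyapunov, local and Perron--Nagumo type conditions are studied in \cite{HSS,HHL,LL}.

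On the negative side, Scheutzow \cite{S} showed that local Lipschitz continuity does not ensure uniqueness. Bergerhausen, Nikolaev and Pr\"omel \cite{BNP} recently proved non-uniqueness for $\d X_t=(|X_t|^\alpha+\E|X_t|)\d W_t$ with $\alpha\in(1/2,1)$. That equation satisfies \eqref{M} for no $\kk>0$.

We determine the admissible weights for all $\theta$ and $d$. Assuming otherwise only continuity in $x$ and local integrability in $t$, the hypotheses below guarantee well-posedness exactly in the indicated ranges.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & $\theta\le2,\ d=1$ & $\theta\le2,\ d\ge2$ & $\theta>2$\\ \hline
\eqref{M} and \eqref{L} & $\kk\ge1$ & $\kk>1$ & $\kk\ge\theta-1$\\
\eqref{J} & $\kk\ge1$ & $\kk\ge1$ & $\kk\ge\theta-1$
\end{tabular}
\end{center}
The weight $\theta-1$ is familiar from It\^o's formula for $|x-y|^\theta$, and we use the usual fixed point argument in distributions. The new points are the endpoints of the first row, the removal of coercivity, and the necessity of every entry.

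Section 2 proves sufficiency, together with moment and stability estimates. Section 3 proves necessity by three constructions.

\section{Existence, uniqueness and stability}

We work under assumptions that cover both rows of the table.
\begin{enumerate}
\item[(A1)] $b_t(\cdot,\mu)$ and $\si_t(\cdot,\mu)$ are continuous for all $t,\mu$, and
$$\int_0^T\sup_{|x|\le R}\big\{|b_t(x,\delta_0)|+\|\si_t(x,\delta_0)\|^2\big\}\d t<\infty,\qquad T,R>0.$$
\item[(A2)] There are $\kk>0$, $\lambda\ge0$ and $0\le K\in L^1_{loc}([0,\infty))$ such that for all $t,x,y,\mu,\nu$, with $S=\|\si_t(x,\mu)-\si_t(y,\nu)\|$ and $w=\W_\theta(\mu,\nu)$,
$$2\<b_t(x,\mu)-b_t(y,\nu),x-y\>+\kk S^2\le K_t(|x-y|^2+w^2)+\lambda\sqrt{K_t}\,wS .$$
\end{enumerate}
For $\lambda=0$ this is \eqref{J}. Under \eqref{L} we have $\|\si_t(x,\mu)-\si_t(y,\mu)\|^2\ge S^2-2\sqrt{K_t}wS$. Hence \eqref{M} and \eqref{L} imply (A2) with the same $\kk$, with $\lambda=\sqrt2\kk$, and with $2K$ in place of $K$.

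\subsection{Main result}

\begin{thm}\label{T1}
Assume {\rm(A1)} and {\rm(A2)} with $\kk\ge1\vee(\theta-1)$. If $\kk=1$, assume in addition that $\lambda=0$, or that $d=1$, or that
\begin{equation}\label{log}
\|\si_t(x,\mu)-\si_t(y,\mu)\|\le\sqrt{K_t}\,|x-y|\log\big(\e+|x-y|^{-1}\big)\quad\text{for all }t,\ \mu,\ x\ne y .
\end{equation}
\begin{enumerate}
\item[$(1)$] The DDSDE \eqref{E} is well posed in $\PP_\theta$. If $0<q\le1+\kk$ and $\E|X_0|^q<\infty$, then $\sup_{t\le T}\E|X_t|^q<\infty$. If moreover $q<1+\kk$, then $\E\sup_{t\le T}|X_t|^q<\infty$.
\item[$(2)$] Let $\kk>1$ or $\lambda=0$. There is a constant $C$, depending only on $\theta,\kk,\lambda$ and $\int_0^TK_t\d t$, such that any two solutions satisfy
$$\sup_{t\le T}\E|X_t-Y_t|^\theta+\sup_{r>0}r^\theta\,\P\Big(\sup_{t\le T}|X_t-Y_t|\ge r\Big)\le C\,\E|X_0-Y_0|^\theta .$$
If $\theta<1+\kk$, the same bound holds for $\E\sup_{t\le T}|X_t-Y_t|^\theta$.
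\end{enumerate}
\end{thm}

The theorem applies with $\lambda=0$ and arbitrarily large $\kk$ in the setting of \cite[Theorem 2.1]{W}, where $\si_t(0,\delta_0)$ is understood to be locally bounded.

\subsection{SDEs with frozen distributions}

It suffices to work on an interval $[0,T]$. Throughout the rest of this section we assume (A1) and (A2) with $p:=1+\kk\ge2\vee\theta$. Taking $x=y$ in (A2), and applying Young's inequality to (A2), we get respectively
\begin{equation}\label{loc}
\begin{split}
\|\si_t(x,\mu)-\si_t(x,\nu)\|&\le C\sqrt{K_t}\,\W_\theta(\mu,\nu),\\
2\<b_t(x,\mu)-b_t(y,\nu),x-y\>&\le K_t|x-y|^2+CK_t\W_\theta(\mu,\nu)^2 .
\end{split}
\end{equation}
Letting $\nu=\delta_0$ and letting $x-y$ run over the unit sphere gives
\begin{equation}\label{loc2}
|b_t(x,\mu)|+\|\si_t(x,\mu)\|^2\le\sup_{|y-x|=1}|b_t(y,\delta_0)|+2\|\si_t(x,\delta_0)\|^2+CK_t(1+\|\mu\|_\theta^2).
\end{equation}

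Let $\M$ be the space of bounded Borel maps $\mu:[0,T]\to\PP_\theta$. It is complete for the uniform distance. For $\mu\in\M$ consider
\begin{equation}\label{F}
\d X_t=b_t(X_t,\mu_t)\d t+\si_t(X_t,\mu_t)\d W_t .
\end{equation}
When $X$ solves \eqref{F} for $\mu$ and $Y$ solves it for $\nu$, we write
\begin{gather*}
Z_t=X_t-Y_t,\qquad w_t=\W_\theta(\mu_t,\nu_t),\qquad I(t)=\int_0^tK_sw_s^2\,\d s,\\
B_t=b_t(X_t,\mu_t)-b_t(Y_t,\nu_t),\qquad S_t=\|\si_t(X_t,\mu_t)-\si_t(Y_t,\nu_t)\| .
\end{gather*}

\begin{lem}\label{L1}
Suppose $\kk>1$ or $\lambda w\equiv0$. There is $C_0=C_0(\kk,\lambda)$ such that, for every $a>0$, the drift of $V_t=(|Z_t|^2+a)^{p/2}$ is at most $C_0K_t(1+w_t^2/a)V_t$.
\end{lem}

\begin{proof}
Put $\delta_t=(\kk-1)a/(|Z_t|^2+a)$. By It\^o's formula and (A2), the drift is at most
\begin{align*}
&\tfrac p2(|Z_t|^2+a)^{\frac p2-1}\big\{2\<Z_t,B_t\>+(\kk-\delta_t)S_t^2\big\}\\
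&\quad\le\tfrac p2(|Z_t|^2+a)^{\frac p2-1}\big\{K_t(|Z_t|^2+w_t^2)+\lambda\sqrt{K_t}w_tS_t-\delta_tS_t^2\big\}.
\end{align*}
The sum of the last two terms in braces is non-positive if $\lambda w_t=0$. It is at most $\lambda^2K_tw_t^2/(4\delta_t)$ if $\kk>1$.
\end{proof}

For $\kk=1$, comparing a solution with the fixed point $0$ leaves an uncontrolled cross term between $\si_t(X_t,\mu_t)$ and $\si_t(0,\mu_t)$. To avoid a coercivity assumption, we compare it with a solution that is restarted whenever it leaves the unit ball.

\begin{lem}\label{L2}
For $\mu\in\M$ and any $\F_0$-measurable $X_0$, equation \eqref{F} has a unique solution, which is also unique in law. There is $C_\mu<\infty$ such that, for all stopping times $\tau\le T$,
\begin{equation}\label{mom}
\E(|X_\tau|^p\,|\,\F_0)\le C_\mu(1+|X_0|^p).
\end{equation}
\end{lem}

\begin{proof}
We omit $\mu$ from the notation. By (A1) and \eqref{loc2}, the function $H_t(r)=\sup_{|x|\le r}(|b_t(x)|+\|\si_t(x)\|^2)$ is integrable in $t$. We use \cite[Theorem 3.1.1]{PR}: progressively measurable coefficients that are continuous in $x$, have this integrability, satisfy (M$_1$), and obey $2\<b_t(x),x\>+\|\si_t(x)\|^2\le k_t(1+|x|^2)$ with $k\in L^1$, define an SDE with a unique solution.

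Replace the drift by $b_t(x)-(|x|-n)^+H_t(|x|)x/|x|$. The subtracted field is the gradient of a convex function, so (M$_1$) persists. The new coefficients satisfy $2\<b,x\>+\|\si\|^2\le0$ for $|x|\ge n+1$, so the quoted theorem applies. Letting $n\to\infty$, we obtain a unique solution of \eqref{F} up to its explosion time. The same holds from any initial stopping time.

Let $Y$ start at $0$, follow \eqref{F}, and jump back to $0$ each time it reaches the unit sphere. Let $N_t$ count the jumps up to time $t$. By It\^o's formula, up to the time of any given jump,
$$N_t+|Y_t|^2=\int_0^t\big\{2\<Y_s,b_s(Y_s)\>+\|\si_s(Y_s)\|^2\big\}\d s+2\int_0^t\<Y_s,\si_s(Y_s)\d W_s\>.$$
The first integral and the quadratic variation of the last term are bounded by $4\int_0^TH_s(1)\d s$. Hence $N_T$ is finite, and each of its conditional moments given $\F_0$ is bounded.

Put $U_t=(1+|X_t-Y_t|^2)^{p/2}\exp(-C_0\int_0^tK_s\d s)$. By Lemma \ref{L1} with $w=0$, it has non-positive drift between jumps. At the $j$-th jump, $(1+|X-Y|^2)^{1/2}$ increases by at most $1$, and
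$$(u+1)^p\le(1+j^{-2})^{p-1}u^p+(1+j^2)^{p-1},\qquad u\ge0 .$$
Therefore
$$U_t\prod_{j\le N_t}(1+j^{-2})^{1-p}-\sum_{j\le N_t}(1+j^2)^{p-1}$$
is a local supermartingale before explosion. Since $\prod_j(1+j^{-2})<\infty$ and $|Y|\le1$, this proves \eqref{mom} for $X$ stopped on leaving any ball, with a constant independent of the ball. So there is no explosion, and Fatou's lemma gives \eqref{mom}. Uniqueness in law follows from the Yamada--Watanabe theorem \cite{YW}.
\end{proof}

Fix an $\F_0$-measurable $\xi\in L^\theta$, and let $X^\mu$ solve \eqref{F} from $\xi$. Put $J_\mu(t)=\int_0^tK_s\|\mu_s\|_\theta^2\,\d s$. In the cases not covered by Lemma \ref{L1}, we lose only one logarithm.

\begin{lem}\label{L3}
Let $\kk=1$, and assume $d=1$ or \eqref{log}. There is $C$ such that for all $\mu\in\M$ and $t\le T$,
\begin{equation}\label{gr}
\E|X^\mu_t-X^{\delta_0}_t|^2\le C(1+J_\mu(t))\log(\e+J_\mu(t)).
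\end{equation}
For every $N$ there is $C_N$ such that, if $J_\mu(T)\vee J_\nu(T)\le N$, then $Z=X^\mu-X^\nu$ satisfies
\begin{equation}\label{os}
\E|Z_t|^2\le C_N\log\frac\e\vv\,\Big\{\vv+\int_0^tK_s\big(\E|Z_s|^2+w_s^2\big)\d s\Big\},\qquad\vv\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
(a) Assume \eqref{log}. Since $r\log(\e+1/r)$ is increasing, \eqref{loc} gives
$$S_t\le C\sqrt{K_t}\big\{(|Z_t|+\vv)\log(\e/\vv)+w_t\big\}.$$
By (A2), the drift of $|Z_t|^2$ is then at most $CK_t\log(\e/\vv)(|Z_t|^2+w_t^2+\vv)$. Localization yields \eqref{os}. Taking $\vv=1$ and using Gronwall's lemma yields \eqref{gr}.

(b) Let $d=1$. We first show that
\begin{equation}\label{dr}
\E\int_0^t|b_s(X^\mu_s,\mu_s)|\,\d s\le C(1+J_\mu(t)).
\end{equation}
Take $0\le\psi\in C^2(\R)$ with $\psi(x)=|x|$ for $|x|\ge1$. Then, at $(t,x,\mu_t)$,
$$b\psi'+\tfrac12\|\si\|^2\psi''+|b|\le k_t+CK_t(\psi+\|\mu_t\|_\theta^2)$$
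for some $k\in L^1([0,T])$ independent of $\mu$. For $|x|\le1$ this follows from \eqref{loc2}. For $|x|>1$ the left side equals $2(b\,\mathrm{sgn}\,x)^+$, and we use \eqref{loc} with $(y,\nu)=(0,\delta_0)$. Now It\^o's formula, localization and Gronwall's lemma give \eqref{dr}.

We next use a test function in the spirit of \cite{YW}. For $0<\vv\le R$ set
$$\LL=1+\log\frac R\vv,\quad l(z)=1+\log^+\frac{|z|}\vv,\quad h=1+\frac\LL l,\quad f(z)=\int_0^zy\,h(y)\d y .$$
Then $h\le2\LL$ and $z^2\le h(z)z^2\le2f(z)$. Also $f'$ is Lipschitz and $f''=h-\LL l^{-2}1_{\{|z|>\vv\}}$ almost everywhere. By the It\^o--Tanaka formula, twice the drift of $f(Z)$ is
$$h\,(2ZB+S^2)-\LL l^{-2}S^21_{\{|Z|>\vv\}} .$$
Write $\rho=\lambda\sqrt Kw$. On $\{|Z|>\vv\}$ we use (A2) together with
$$h\rho S-\frac{\LL S^2}{l^2}\le\frac{\rho^2(hl)^2}{4\LL}\le\rho^2\Big(2\LL+\frac{Z^2}{R^2}\Big),$$
which holds because $hl=l+\LL\le2\LL+|Z|/R$. On $\{|Z|\le\vv\}$, (A2) and $\rho S\le(\rho^2+S^2)/2$ give
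$$2ZB+S^2\le2K(Z^2+w^2)+\rho^2+2\vv|B| .$$
So in both cases the drift of $f(Z)$ is at most $CK(1+w^2/R^2)f(Z)+C\LL(Kw^2+\vv|B|)$. By \eqref{dr}, localization and Gronwall's lemma,
$$\E Z_t^2\le C\LL\,\e^{CI(t)/R^2}\big\{I(t)+\vv\,(1+J_\mu(t)+J_\nu(t))\big\}.$$
Taking $R=1$ and noting that $I\le2J_\mu+2J_\nu$ proves \eqref{os}. Taking $\nu\equiv\delta_0$, $\vv=1$ and $R^2=1+J_\mu(t)$ proves \eqref{gr}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{mom} and the conditional Jensen inequality, $(\Gamma\mu)_t=\L_{X^\mu_t}$ defines a map $\Gamma:\M\to\M$, which depends on $\xi$ only through its law. The solutions of \eqref{E} are exactly the processes $X^\mu$ with $\Gamma\mu=\mu$. By Lemma \ref{L2}, well-posedness follows once $\Gamma$ has exactly one fixed point.

The moment bounds also follow from \eqref{mom}. The first is given by Jensen's inequality. For the second, take $\tau$ to be a hitting time to get
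$$\P\Big(\sup_{t\le T}|X_t|\ge r\,\Big|\,\F_0\Big)\le C(1+|X_0|^p)r^{-p},$$
and integrate the minimum of this bound and $1$ against $qr^{q-1}\d r$.

(a) Let $\kk>1$ or $\lambda=0$. Apply Lemma \ref{L1} on $[0,t]$ and let $a\downarrow I(t)$. For arbitrary initial values and stopping times $\tau\le t$, we obtain
\begin{equation}\label{c1}
\E(|Z_\tau|^p\,|\,\F_0)\le C(|Z_0|^2+I(t))^{p/2}.
\end{equation}
Since $\theta\le p$, the conditional Jensen inequality gives
\begin{equation}\label{c2}
\|Z_\tau\|_\theta^2\le C\big(\|Z_0\|_\theta^2+I(t)\big).
\end{equation}
In particular, $\W_\theta((\Gamma\mu)_t,(\Gamma\nu)_t)^2\le C\int_0^tK_s\W_\theta(\mu_s,\nu_s)^2\d s$. Hence some iterate of $\Gamma$ is a strict contraction, which proves (1) in this case.

For two solutions of \eqref{E} we have $w_t\le\|Z_t\|_\theta$. Then \eqref{c2} and Gronwall's lemma give $I(T)\le C\|Z_0\|_\theta^2$. Using \eqref{c2} at deterministic times and at hitting times proves the first estimate in (2). When $\theta<p$, the second follows from \eqref{c1} by integrating the conditional tail as above.

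(b) Let $\kk=1$, so that $\theta\le2$, and assume $d=1$ or \eqref{log}. By \eqref{gr} there is $C_1$ such that
$$\|(\Gamma\mu)_t\|_\theta^2\le C_1(1+J_\mu(t))\log(\e+J_\mu(t)).$$
The solution of $\bar J'=C_1K(1+\bar J)\log(\e+\bar J)$, $\bar J(0)=0$, is finite on $[0,T]$. By induction, the iterates $\mu^0\equiv\delta_0$, $\mu^{n+1}=\Gamma\mu^n$ satisfy $J_{\mu^n}\le\bar J$. Therefore
$$u(t)=\limsup_{n,j\to\infty}\E|X^{\mu^n}_t-X^{\mu^j}_t|^2$$
is bounded. Since $\W_\theta\le\W_2$, \eqref{os} and Fatou's lemma yield
\begin{equation}\label{u}
u(t)\le C\log\frac\e\vv\,\Big\{\vv+\int_0^tK_su(s)\d s\Big\},\qquad\vv\in(0,1].
\end{equation}
Suppose that $u=0$ on $[0,t_0]$ and $C\int_{t_0}^tK_s\d s\le\frac12$. Gronwall's lemma then gives $u(t)\le C\vv\log(\e/\vv)(\e/\vv)^{1/2}$, which tends to $0$ with $\vv$. After finitely many steps we find $u\equiv0$.

Thus $\mu^n_t$ converges in $\PP_\theta$ for every $t$, and the limit $\mu$ belongs to $\M$. By dominated convergence, $\limsup_n\E|X_t^{\mu^n}-X_t^\mu|^2$ also satisfies \eqref{u}, so it vanishes and $\Gamma\mu=\mu$. If $\nu$ is another fixed point, then $\E|X^\mu_t-X^\nu_t|^2$ is bounded and satisfies \eqref{u}. Hence $\mu=\nu$. \qed

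\section{Non-uniqueness outside the admissible range}

\subsection{Main results}

\begin{thm}\label{T2}
Let $\theta\ge1$ and $\kk>0$, and assume one of the following:
$$(1)\ \ 1\le\kk<\theta-1;\qquad(2)\ \ \kk=1\text{ and }d\ge2;\qquad(3)\ \ \kk<1 .$$
Then there are continuous time-independent coefficients on $\R^d\times\PP_\theta$, satisfying \eqref{M} and \eqref{L} with constant $K$ as well as $|b|+\|\si\|\le C(1+|x|)$, for which \eqref{E} has two solutions on some interval $[0,T]$ with the same bounded initial value and different laws.

In case $(1)$, $\si$ does not depend on the distribution. In cases $(2)$ and $(3)$, the coefficients satisfy {\rm(L$_1$)}. In case $(2)$, for any given $\beta>1$ one can arrange that
$$\|\si(x,\mu)-\si(y,\mu)\|\le C|x-y|\log^\beta\big(\e+|x-y|^{-1}\big).$$
\end{thm}

\begin{cor}
Fix $d\ge1$, $\theta\ge1$ and $\kk>0$.
\begin{enumerate}
\item[$(1)$] Every DDSDE satisfying {\rm(A1)}, \eqref{M} and \eqref{L} is well posed in $\PP_\theta$ if and only if $\kk\ge1\vee(\theta-1)$ and either $d=1$ or $\kk>1$.
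\item[$(2)$] Every DDSDE satisfying {\rm(A1)} and \eqref{J} is well posed in $\PP_\theta$ if and only if $\kk\ge1\vee(\theta-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{T1}, and necessity in (1) is Theorem \ref{T2}. If $\kk<\kk'<1\vee(\theta-1)$, the example for $\kk'$ satisfies \eqref{J} by Young's inequality. This gives necessity in (2).
\end{proof}

\begin{rem}
There is no analogue for $\theta=\infty$, even with Lipschitz noise. Starting at $0$, the equation $\d X_t=\{1\wedge\W_\infty(\L_{X_t},\delta_0)\}\d t+X_t\d W_t$ is solved both by $0$ and by $\int_0^t\e^{W_t-W_s-(t-s)/2}\d s$.
\end{rem}

All the examples use a scalar Brownian motion. We construct them in the lowest dimension, since one may append coordinates with zero coefficients. In cases (2) and (3) we first allow dependence on time, and remove it in Subsection \ref{clock}. The frozen equations have unique solutions: by Lemma \ref{L2} in cases (1) and (2), and in case (3) because the coefficients are bounded and continuous, the drift is non-increasing, and the noise is uniformly $\frac12$-H\"older, so that the Yamada--Watanabe argument \cite{YW} applies. The letter $c$ denotes positive constants that do not depend on the small time $t$ or on the index $k$.

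\subsection{Proof of Theorem \ref{T2}(1)}

Choose $\alpha\in(\frac12,1)$ so close to $1$ that $\gamma:=1+\kk\alpha^2/(2\alpha-1)^2<\theta$. Put
$$a=\frac{\kk\alpha^2}{2(2\alpha-1)},\qquad p=1+2a\ge2,\qquad q=2-2\alpha,$$
so that $p-q=(2\alpha-1)\gamma$. Consider
\begin{equation}\label{ex1}
\d X_t=\big\{1\wedge\|X_t\|_\theta-a(X_t^+)^{2\alpha-1}\big\}\d t+(X_t^+)^\alpha\d W_t,\qquad X_0=0 .
\end{equation}
Condition \eqref{L} is clear. Since $a(x^+)^{2\alpha-1}=\frac\kk2\int_0^x\si'(y)^2\d y$, the Cauchy--Schwarz inequality gives \eqref{M} with $K=0$. One solution is $X\equiv0$. As in \cite{BNP}, we find another by propagating a lower barrier.

For a Borel function $w$ with values in $[0,1]$, let $X^w$ solve \eqref{ex1} with $w_t$ in place of $1\wedge\|X_t\|_\theta$. Then $X^w\ge0$, and each moment is bounded on $[0,1]$ uniformly in $w$. The generator satisfies
\begin{equation}\label{gen}
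L_wx^n=nw\,x^{n-1}+\tfrac n2(n-p)x^{n-q},\qquad x>0 .
\end{equation}
Let $\varphi(x)=x+C_2x^p$. For large $C_2$ we have $L_1\varphi=1-ax^{2\alpha-1}+C_2px^{p-1}\ge\frac12$. As $\varphi$ is increasing, scaling gives
\begin{equation}\label{phi}
L_w[\varphi(\cdot/\ell)]\ge\tfrac12\ell^{-q}\qquad\text{whenever }w\ge\ell^{2\alpha-1}.
\end{equation}

Take $w^0_s=\e^{-1/s}$ and $X=X^{w^0}$. For small $t$ let $h=t^2$, and define $\ell$ by $\ell^{2\alpha-1}=\e^{-4}w^0_t$. Then $w_s^0\ge\ell^{2\alpha-1}$ on $[t-2h,t]$. By \eqref{phi}, $\E\varphi(X_s/\ell)\ge\frac12h\ell^{-q}$ for $s\in[t-h,t]$. Since $\varphi(x)\le C(1+x^p)$ and $h\ell^{-q}\to\infty$ as $t\to0$, it follows that
$$\E X_s^p\ge ch\ell^{p-q}\ge ch(w^0_t)^\gamma,\qquad s\in[t-h,t].$$
Fix an integer $j\ge1$ with $n:=p+jq>\theta$. Using \eqref{gen} successively for the exponents $p+q,\dots,p+jq$, we get $\E X_t^n\ge ch^{j+1}(w_t^0)^\gamma$.

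Choose $\rho>1$ with $\rho\gamma<\theta$. By H\"older's inequality and the bound on higher moments, $\E X_t^n\le C(\E X_t^\theta)^{1/\rho}$. Hence, on a sufficiently small interval $(0,T]$,
$$\E X_t^\theta\ge ct^{2\rho(j+1)}\e^{-\rho\gamma/t}\ge(w^0_t)^\theta .$$

Define $w^{k+1}_t=1\wedge\|X_t^{w^k}\|_\theta$. We have shown that $w^1\ge w^0$ on $[0,T]$. By the one-dimensional comparison theorem \cite[Chapter VI]{IW}, $w^k$ increases to a limit $w\ge w^0$. Since $\kk\ge1$, It\^o's formula gives $\E|X_t^{w^k}-X_t^w|^2\le C\int_0^T|w^k_s-w_s|^2\d s\to0$. The moment bounds upgrade this to convergence in $L^\theta$. Therefore $w_t=1\wedge\|X^w_t\|_\theta$, and $X^w$ is a non-zero solution of \eqref{ex1}. \qed

\subsection{Proof of Theorem \ref{T2}(2)}\label{rot}

Here the noise is a fast rotation of $\R^2$, whose outward It\^o correction nearly cancels the drift. A small change in the noise then has a large effect on the radius.

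We may assume $\beta\in(1,\frac32]$. Put $A(r)=(3\vee\log\frac1r)^\beta$ and $f(r)=rA(r)$, with $f(0)=0$. Then $1\le f'\le A$ almost everywhere. For $w\in[0,\frac12]$ let
$$f_w(r)=f(r)-r\wedge w\wedge(1-r)^+,\qquad B(r)=\frac12\int_0^r\big(f'+1_{[1/2,\infty)}\big)^2\d s .$$
With $x^\perp=(-x_2,x_1)$, define
$$b(x)=-B(|x|)\frac x{|x|},\qquad\si(x,w)=f_w(|x|)\frac{x^\perp}{|x|},$$
both being zero at the origin. These fields have linear growth, and $\si$ is $1$-Lipschitz in $w$. Integrating the bound $\|\nabla_x\si\|\le CA(|x|)$ along segments gives the modulus of continuity in the theorem.

To check (M$_1$), let $|x|=r$ and $|y|=s$, and let $\phi$ be the angle between $x$ and $y$. Then
\begin{align*}
&2\<b(x)-b(y),x-y\>+|\si(x,w)-\si(y,w)|^2\\
&\quad=\big\{(f_w(r)-f_w(s))^2-2(B(r)-B(s))(r-s)\big\}\\
&\qquad+2(1-\cos\phi)\big\{f_w(r)f_w(s)-sB(r)-rB(s)\big\}.
\end{align*}
Since $(f_w')^2\le2B'$, the first expression in braces is non-positive by Cauchy--Schwarz. In particular $f_w(r)^2\le2rB(r)$, so the second is non-positive too.

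Let $\delta=(\beta-1)/2$, $\gamma=2/\delta$ and $w_t=\exp(-t^{-\gamma})$ for $t\le\frac14$. Take $X_0=(\e^{-L},0)$, where $\P(L>l)=(3/l)^\delta$ for $l\ge3$. Let $X$ and $\tilde X$ start at $X_0$, with drift $b$ and with noise $\si(\cdot,0)$ and $\si(\cdot,w_t)$ respectively. Write $r_t=|X_t|$ and $\tilde r_t=|\tilde X_t|$.

Since $\si(x,w)\perp x$, we have $\d\tilde r_t^2=\{f_{w_t}(\tilde r_t)^2-2\tilde r_tB(\tilde r_t)\}\d t$, and similarly for $r_t$. So both radii are non-increasing and stay in $[0,\e^{-3}]$. Put $D(r)=B(r)-f(r)^2/(2r)$. As $A\ge1$,
\begin{equation}\label{rad}
r_t'=-D(r_t),\qquad\tilde r_t'\le-D(\tilde r_t)-\tfrac12A(\tilde r_t)(\tilde r_t\wedge w_t),
\end{equation}
where all terms are zero at radius $0$. On $(0,\e^{-3})$,
$$D'(r)=\tfrac12\big(f'(r)-f(r)/r\big)^2=\tfrac12\beta^2\big(\log\tfrac1r\big)^{2\beta-2}.$$
Thus $D$ is increasing and concave there, $D(0)=0$, and $D(r)\le\frac32r\log\frac1r$. It follows from \eqref{rad} that $z_t:=r_t-\tilde r_t\ge0$, and that $\log(1/r_t)\le\e^{3t/2}L\le\frac32L$ for $t\le\frac14$.

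Fix a small $t$ and let $l=t^{-\gamma}/4$. On the event $\{l<L\le2l\}$ and for $s\le t$, we have $\e^{-3l}\le r_s\le\e^{-l}$ and $w_s\le\e^{-4l}$. By concavity,
$$D(r_s)-D(\tilde r_s)\le\frac{D(r_s)}{r_s}z_s\le\frac92lz_s,\qquad\tilde r_s\wedge w_s\ge w_s\frac{\tilde r_s}{r_s}\ge w_s-\e^{-l}z_s .$$
Since $A(\tilde r_s)\ge l^\beta$, \eqref{rad} yields $z_s'\ge\frac12l^\beta w_s-5lz_s$. On $[t-t^{\gamma+1},t]$ we have $w_s\ge cw_t$, and $lt^{\gamma+1}\le1$. Hence $z_t\ge cl^\beta t^{\gamma+1}w_t$ on this event, whose probability is $cl^{-\delta}$. Therefore
$$\E|X_t|-\E|\tilde X_t|\ge cl^{1+\delta}t^{\gamma+1}w_t\ge ct^{-1}w_t\ge w_t$$
on a sufficiently small interval $(0,T]$. Let $m_t=\E|X_t|$, which is Lipschitz in $t$. Then both $X$ and $\tilde X$ solve \eqref{E} with drift $b$ and noise
$$\si_t(x,\mu)=\si\big(x,\ w_t\wedge(m_t-\mu(|\cdot|\wedge1))^+\big).$$
Their laws differ, and the coefficients satisfy (M$_1$) and (L$_1$). It only remains to remove the dependence on time.

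\subsection{Proof of Theorem \ref{T2}(3)}\label{cas}

Fix $\kk\in(0,1)$ and $d=1$. With Lipschitz coefficients, changing the noise by $w$ during a time $\tau$ changes the mean by $O(w\sqrt\tau)$. We construct a cell that improves the constant in this effect by a fixed factor, and then iterate it over many scales.

Let $\C$ be the cone of non-decreasing convex Lipschitz functions on $[0,\infty)$. We write $u'$ for the right derivative, and $\id(x)=x$.

\paragraph{Step 1. The cell.}
Given $M\ge1$ and $R,t_*>0$, run the following three equations in succession:
\begin{enumerate}
\item[(I)] $\d X=\d t$, for time $1$;
\item[(II)] $\d X=(X^+\wedge R)\big(\d W-\frac\kk2\d t\big)$, for time $t_*$;
\item[(III)] $\d X=-2\sqrt{M(X^+\wedge M)}\,\d t$, for time $1$.
\end{enumerate}
Each satisfies \eqref{M} with $K=0$, preserves order, and leaves $[0,\infty)$ invariant. Phase (III) acts as the map $\Phi\in\C$ that equals $0$ on $[0,M]$, equals $(x-M)^2/(4M)$ on $[M,3M]$, and equals $x-2M$ beyond $3M$.

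Fit each phase into a third of $[0,1]$ by a deterministic time change. That is, multiply its drift by $\chi(t)^2$ and its noise by $\chi(t)$, where $\chi\ge0$ is Lipschitz and vanishes at the ends of that third. The resulting coefficients $\bar b_t,\bar\si_t$ are bounded, are Lipschitz in $t$ uniformly in $x$, and satisfy \eqref{M} with $K=0$. A \emph{cell of scale $r$ and duration $\tau$}, starting at time $t_0$, has the coefficients
\begin{equation}\label{cell}
\frac r\tau\,\bar b_{(t-t_0)/\tau}(x/r),\qquad\frac r{\sqrt\tau}\,\bar\si_{(t-t_0)/\tau}(x/r).
\end{equation}
These also satisfy \eqref{M} with $K=0$. The transition operator of the cell is $A_ru(x)=\E u(r\zeta^{x/r})$, where $\zeta^x$ is the endpoint of (I)--(III) started at $x$. A \emph{quiet} cell has the same drift and no noise; call its operator $A^\circ_r$. Since the coefficients are bounded, there is $D<\infty$ such that the mean absolute displacement over any initial part of either kind of cell is at most $Dr$, whatever the starting point. Put
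$$\eta=\E(\zeta^0-1)^+,\qquad\vv=\P(\zeta^1>0).$$

\begin{lem}\label{L4}
\begin{enumerate}
\item[$(1)$] The operators of cells, of quiet cells and of their initial parts preserve $\C$ and do not increase Lipschitz constants. Moreover, $A_ru\ge A_r^\circ u$ for $u\in\C$.
\item[$(2)$] For $u\in\C$ we have $(A_ru)'(0)\ge\eta\,u'(r)$. A cell of scale $r$ sends each point of $[0,r]$ to $0$ with probability at least $1-\vv$.
\item[$(3)$] One can choose $M,R,t_*$ so that $\vv<1$ and $\eta^2+(1-\vv)^2>1$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may take $r=1$.

(1) Only phase (II) needs an argument. Let $Q_h$ be the semigroup of its driftless part. A one-dimensional driftless diffusion with Lipschitz coefficient preserves convexity \cite{EJS,H}. Being an order preserving martingale, it also preserves monotonicity and Lipschitz bounds, and $Q_hu\ge u$ for convex $u$.

Let $F_h$ be composition with the flow of the drift. The derivative of this flow is $\exp(-\frac\kk2\times\text{time spent below }R)$, which is non-decreasing in the starting point. So $F_h$ preserves $\C$ and Lipschitz bounds. Consequently $(Q_{t/n}F_{t/n})^nu$ belongs to $\C$ and dominates $F_tu$. The splitting scheme converges in law because the coefficients are bounded and Lipschitz, and its second moments are bounded. Letting $n\to\infty$ proves (1).

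(2) Let $Y^y$ be the endpoint of (II) started at $y$, and let $v(y)=\E u(\Phi(Y^y))$. Then $v\in\C$, $v(0)=u(0)$ and $A_1u(x)=v(1+x)$. Hence
$$(A_1u)'(0)=v'(1)\ge v(1)-v(0)=\E u(\zeta^0)-u(0)\ge u'(1)\,\E(\zeta^0-1)^+ .$$
The second assertion follows from order preservation.

(3) Put $M=\e^{(1+\kk)t_*/2}$ and $G=\exp(W_{t_*}-(1+\kk)t_*/2)$. As $R\to\infty$, we have $Y^y=yG$ with probability tending to $1$. Since $\Phi(y)-1\ge y-3M$,
$$\liminf_{R\to\infty}\eta\ge M\,\P(G>4M),\qquad\lim_{R\to\infty}\vv=\P(G>M/2).$$
For fixed $a>0$, the Gaussian tail asymptotics give, as $t_*\to\infty$,
$$\P(G>aM)=\P\big(W_{t_*}>(1+\kk)t_*+\log a\big)=M^{-1-\kk+o(1)} .$$
Because $2\kk<1+\kk$, taking first $t_*$ and then $R$ large gives $\eta^2>2\vv$ and $\vv<1$.
\end{proof}

\paragraph{Step 2. Blocks.}
Fix the cell as in Lemma \ref{L4}(3). Choose $q_0,q_1,q_2>0$ with sum $1$ such that $\eta\sqrt{q_1}+(1-\vv)\sqrt{q_2}>1$. Then choose $\LL\ge(\min_iq_i)^{-2}\ge9$ so large that
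$$\varrho:=(1-4D/\LL)\big\{\eta\sqrt{q_1}+(1-\vv)\sqrt{q_2}\big\}>1 .$$
For $n\ge0$, $\tau\le1$ and $0<w\le r\LL^{-n}$, we define a block $\mathscr B(n,r,\tau,w)$ of size $r$ and duration $\tau$. For $n=0$ it is a single cell of scale $w\sqrt\tau$, called a \emph{leaf}. For $n\ge1$ it consists, in this order, of
\begin{itemize}
\item the block $\mathscr B(n-1,r/\LL,q_1\tau,w)$,
\item a cell of scale $r$ and duration $q_0\tau$,
\item the block $\mathscr B(n-1,r/\LL,q_2\tau,w)$.
\end{itemize}
Let $\tilde P$ be the transition operator of the block. Let $P$ be the operator obtained when its leaves, and only its leaves, are made quiet. By Lemma \ref{L4}(1), both preserve $\C$, and $\tilde P\ge P$ on $\C$. Define the \emph{gain} of the block by $g=(\tilde P-P)\id(0)$. Since $u-u'(0)\id\in\C$ for $u\in\C$,
\begin{equation}\label{g1}
(\tilde P-P)u(0)\ge g\,u'(0),\qquad u\in\C .
\end{equation}

By induction, the mean absolute displacement over any initial part of a block of size $r$ is at most $2Dr$, in both versions. So if $Q$ is the operator of an initial part of a block of size $r/\LL$, then $|Q\,\id-\id|\le2Dr/\LL$. By convexity $(Q\,\id)'(r)\ge1-4D/\LL$, and Lemma \ref{L4}(2) gives
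\begin{equation}\label{g2}
(A_rQ\,\id)'(0)\ge\eta(1-4D/\LL).
\end{equation}

We claim that
\begin{equation}\label{gain}
\text{the gain of }\mathscr B(n,r,\tau,w)\text{ is at least }\eta\varrho^nw\sqrt\tau .
\end{equation}
For $n=0$ this holds because a quiet cell sends $0$ to $0$, whereas $\E\zeta^0\ge\eta$. For $n\ge1$, label the two sub-blocks $1$ and $2$. Then
$$\tilde P-P=(\tilde P_1-P_1)A_rP_2+\tilde P_1A_r(\tilde P_2-P_2).$$
Apply this to $\id$ and evaluate at $0$. By \eqref{g1} and \eqref{g2}, the first term is at least $\eta(1-4D/\LL)g_1$. For the second, note that $(\tilde P_2-P_2)\id\ge g_21_{\{0\}}$. By Markov's inequality and Lemma \ref{L4}(2), $\tilde P_1A_r1_{\{0\}}(0)\ge(1-2D/\LL)(1-\vv)$. Hence
$$g\ge(1-4D/\LL)\{\eta g_1+(1-\vv)g_2\},$$
and \eqref{gain} follows by induction.

\paragraph{Step 3. Two solutions.}
Let $\tau_k=1/(k(k+1))$ and $w_k=\LL^{-2k-1}$. Stage $k$ occupies the interval $[\frac2{k+1},\frac2k]$. It consists of a cell of scale $\LL^{-k}$ and duration $\tau_k$, followed by the block $\mathscr B_k=\mathscr B(k,\LL^{-k-1},\tau_k,w_k)$. The stages define a drift $b_t$ and a noise $\si^0_t+\si^1_t$, where $\si^1$ is the noise of the leaves and $\si^0$ that of the other cells. Set all three to zero at $t=0$.

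By the choice of $\LL$, every cell of stage $k$ has scale $r$ and duration $\tau$ with $r\tau^{-2}\le\LL^{-k}\tau_k^{-2}$, and this tends to $0$ as $k\to\infty$. So by \eqref{cell} the coefficients are continuous, bounded, and Lipschitz in $t$ uniformly in $x$. Together with \eqref{M}, boundedness of $b$ makes the noise uniformly $\frac12$-H\"older in $x$. Also by \eqref{cell},
\begin{equation}\label{leaf}
0\le\si^1_t\le Cw_k\qquad\text{during }\mathscr B_k .
\end{equation}

Let $X$ and $\tilde X$ start at $0$, with drift $b$ and with noise $\si^0$ and $\si^0+\si^1$ respectively. Then
\begin{equation}\label{ord}
\E u(\tilde X_s)\ge\E u(X_s),\qquad u\in\C .
\end{equation}
Indeed, apply Lemma \ref{L4}(1) to the finitely many cells between times $2/j$ and $s$. This gives \eqref{ord} up to an error of at most $\mathrm{Lip}(u)\,\E|\tilde X_{2/j}-X_{2/j}|$, which tends to $0$ as $j\to\infty$.

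Let $t$ lie in $\mathscr B_k$, and let $s$ be the starting time of $\mathscr B_{k+1}$. At the start of stage $k+1$, the mean of $\tilde X$ is at most
$$\sum_{j\ge k+2}D\LL^{-j}(1+2/\LL)\le2D\LL^{-k-2}.$$
Hence $\P(\tilde X_s=0)\ge(1-2D/\LL)(1-\vv)$. Let $\tilde P,P$ be the operators of $\mathscr B_{k+1}$. Let $v=A_{\LL^{-k}}Q\,\id$, where $Q$ is the operator of the part of $\mathscr B_k$ before time $t$, with quiet leaves. Then
$$\E\tilde X_t\ge\E(\tilde Pv)(\tilde X_s),\qquad\E X_t=\E(Pv)(X_s)\le\E(Pv)(\tilde X_s),$$
the last step by \eqref{ord}. Since $(\tilde P-P)v\ge0$, we deduce from \eqref{g1}, \eqref{g2} and \eqref{gain} that
$$\E\tilde X_t-\E X_t\ge\P(\tilde X_s=0)\,(\tilde P-P)v(0)\ge c\varrho^{k+1}w_{k+1}\sqrt{\tau_{k+1}} .$$
As $\varrho>1$, the right side exceeds the bound in \eqref{leaf} for all $k\ge k_0$, say.

Put $m_t=\E X_t$, which is Lipschitz because $b$ is bounded. On $[0,2/k_0]$, both $X$ and $\tilde X$ solve \eqref{E} with drift $b_t(x)$ and noise
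$$\si_t(x,\mu)=\si^0_t(x)+\si_t^1(x)\wedge\Big(\int y^+\mu(\d y)-m_t\Big)^+ .$$
Their laws differ on every interval $[0,T]$. Condition (L$_1$) is clear. Condition \eqref{M} holds because $\si^0$ and $\si^1$ act at different times, and taking the minimum with a constant does not enlarge increments in $x$.

\subsection{Removing the dependence on time}\label{clock}

In Subsections \ref{rot} and \ref{cas}, the coefficients depend on $(t,\mu)$ only through $(t,\mu(\psi))$, where $\psi(x)=|x|\wedge1$ and $\psi(x)=x^+$ respectively. They are Lipschitz in this pair, uniformly in $x$. We put half of the initial mass at a distant point $x_*$ and use its motion as a clock.

In Subsection \ref{rot}, take $|x_*|=2$ and $\omega(x)=(|x|-1)^+$. As long as it exceeds $1$, the radius of a particle started at $x_*$ solves $r'=f(r)^2/(2r)-B(r)\le-\frac14$, whatever the value of $w$.

In Subsection \ref{cas}, add the non-increasing function $(-1-x)^+\wedge1$ to the drift. This changes nothing on $[0,\infty)$. Take $x_*=-3$ and $\omega(x)=x^-$. As long as it is below $-2$, a particle started at $x_*$ moves without noise at speed $1+b_t(0)\ge1$.

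In both cases, for small $T$, the function $\psi$ has a constant value $\psi_*$ along this particle on $[0,T]$, while $\omega$ has a deterministic value $\omega_t$ with $\omega_t'\le-\frac14$. Let $\vartheta:\R\to[0,T]$ be a Lipschitz extension of the inverse of $t\mapsto\omega_t$. In the coefficients, replace
$$t\quad\text{by}\quad\vartheta(2\mu(\omega)),\qquad\qquad\mu(\psi)\quad\text{by}\quad2\mu(\psi)-\psi_* .$$
The new coefficients do not depend on time. They satisfy \eqref{M} and (L$_1$), and they have the stated growth and spatial modulus. Start from the law $\frac12(\L_{X_0}+\delta_{x_*})$, using an independent $\F_0$-measurable fair coin. Following either $X$ or $\tilde X$ on one outcome, and the clock particle on the other, gives two solutions with different laws. This completes the proof of Theorem \ref{T2}. \qed

\end{document}
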